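# A short direct proof of existence and uniqueness for p-area minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Hwang and Yang proved that $\int_\Omega|\nabla u+F|$ has a Lipschitz minimizer with prescribed boundary values on a parabolically convex domain, and proved uniqueness in $W^{1,2}$. Their existence proof uses elliptic regularization and the solvability theory of quasilinear equations. We give an elementary proof, under weaker smoothness assumptions, by a single minimization over a compact set. We also give short proofs of their uniqueness theorem and comparison principle.

## 1. Statements

Let $\Omega\subset\mathbb R^m$, $m\ge2$, be a bounded domain. For $F\in L^1(\Omega;\mathbb R^m)$ and $H\in L^\infty(\Omega)$ put
$$E(u)=\int_\Omega|\nabla u+F|,\qquad E_H(u)=E(u)+\int_\Omega Hu .$$
A function $u\in W^{1,1}(\Omega)$ is a *minimizer* of $E_H$ if $E_H(u)\le E_H(u+\psi)$ for all $\psi\in W_0^{1,1}(\Omega)$.

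For $m=2n$ write $\xi^*=(\xi_2,-\xi_1,\dots,\xi_{2n},-\xi_{2n-1})$. When $F(x)=-x^*$, the quantity $E(u)$ is the p-area of the graph of $u$ in the Heisenberg group.

The domain $\Omega$ is *p-convex* (parabolically convex) if there is $a>0$ such that, for each $p\in\partial\Omega$, there are orthonormal vectors $\nu_p,e_p$ with
$$G_p(x):=\nu_p\cdot(x-p)-a\,\big(e_p\cdot(x-p)\big)^2>0\qquad\text{for all }x\in\Omega .$$

**Theorem A (existence).** *Let $\Omega$ be p-convex, $\varphi\in C^2(\overline\Omega)$ and $F\in C^1(\overline\Omega;\mathbb R^m)$. Suppose that there is a bounded $f\in C^1(\Omega;\mathbb R^m)$ with*
$$\partial_jF_i=\partial_if_j\qquad(1\le i,j\le m).\tag{1}$$
*Then $E$ has a minimizer $u\in C^{0,1}(\overline\Omega)$ with $u=\varphi$ on $\partial\Omega$.*

**Theorem B (uniqueness).** *Let $\Omega\subset\mathbb R^{2n}$ be any bounded domain, let $H\in L^\infty(\Omega)$, and let $F\in W^{1,2}(\Omega;\mathbb R^{2n})$ satisfy $\operatorname{div}F^*>0$ a.e. If $u,v\in W^{1,2}(\Omega)$ are minimizers of $E_H$ and $u-v\in W_0^{1,2}(\Omega)$, then $u=v$ a.e.*

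These are Theorems A and B of Cheng, Hwang and Yang [CHY]. Their Theorem A also assumes $\partial\Omega,\varphi\in C^{2,\alpha}$ and $F,f\in C^{1,\alpha}$, which we do not need. Their comparison principle, Theorem C, is proved in Section 5.

## 2. Previous proofs and what is new

**Elliptic approximation.** The only proof of the general existence theorem that I know of is the original one [CHY, §4]. Like Pauls's earlier work in the first Heisenberg group [P], it uses the approximating equations
$$\operatorname{div}\frac{\nabla u+F}{\sqrt{\varepsilon^2+|\nabla u+F|^2}}=0 .$$
It establishes a height estimate, a maximum principle for the differentiated equation, and a boundary gradient estimate. It then applies the global Hölder gradient estimate and the Leray–Schauder existence theorem [GT, Theorems 13.2 and 11.8], which rest on De Giorgi–Nash and Schauder theory. Finally it lets $\varepsilon\to0$. The later results on prescribed mean curvature in [GPPV, PV] also use elliptic approximation.

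**Relaxation in BV.** Pinamonti, Serra Cassano, Treu and Vittone [PSTV] obtained Lipschitz minimizers without elliptic theory, for the Heisenberg field and boundary data satisfying the bounded slope condition. See [DLPT] for more general integrands. The proof in [PSTV] uses a relaxed functional on $BV$ with a boundary penalty, traces, and a lattice inequality for the horizontal perimeter. The bounded slope condition does not cover Theorem A, even for the Heisenberg field (see the remark in Section 3).

**The present proof.** The classical Hilbert–Haar method [G, Chapter 1] minimizes under the constraint $|\nabla u|\le k$ and compares the minimizer with its translates. Here a translate must be corrected by adding a function, and the correction destroys that constraint.

The new point is to impose instead
$$|\nabla u+F|\le k .$$
Comparison with a corrected translate merely exchanges values of the field $\nabla u+F$, so it preserves this constraint exactly. The whole argument therefore takes place in one compact set of Lipschitz functions. It needs no approximating problems, elliptic theory, $BV$ theory or uniqueness theorem.

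The other ideas are borrowed, and all are proved below:

- The parabolic barriers come from [CHY].
- Corrected translations, for the Heisenberg field, are used in [PSTV]. So is the choice of a minimizer with largest integral, which follows work of Mariconda and Treu on extremal minimizers (see [PSTV, §4]).
- For Theorems B and C, I claim only a streamlining. Testing with $|u-v|$ is the idea of [CHY, Theorem 5.3], and the use of linear dependence appears in [PSTV]. We dispense with the regular values of the first variation, Sard's theorem and the exhaustion by level sets used in [CHY].

We use the Arzelà–Ascoli theorem and basic properties of Sobolev functions, chiefly these three. First, $\nabla v^+=\mathbf 1_{\{v>0\}}\nabla v$ a.e. Second, on a convex domain the Lipschitz constant of $v$ is $\|\nabla v\|_\infty$. Third, a Lipschitz function vanishing on the boundary of a bounded open set lies in $W_0^{1,1}$, and its extension by zero is Lipschitz.

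## 3. Proof of Theorem A

The set $\bigcap_{p\in\partial\Omega}\{G_p>0\}$ is convex, contains $\Omega$ and misses $\partial\Omega$. Hence it equals $\Omega$, so $\Omega$ is convex.

Replacing $u,F,f$ by $u-\varphi,\ F+\nabla\varphi,\ f+\nabla\varphi$ preserves the hypotheses. We may therefore assume $\varphi=0$.

**Constants.** With $t=e_p\cdot(x-p)$ we have $\nabla G_p=\nu_p-2at\,e_p$. Thus $|\nabla G_p|\ge1$, and on $\overline\Omega$
$$\operatorname{div}\frac{\nabla G_p}{|\nabla G_p|}=-\frac{2a}{(1+4a^2t^2)^{3/2}}\le-\frac{2a}{(1+4a^2(\operatorname{diam}\Omega)^2)^{3/2}} .$$
For a nonvanishing field $Y$, the quantity $\operatorname{div}(Y/|Y|)$ is a continuous function of $(Y,DY)$. The pairs $(\nabla G_p,D^2G_p)$ are bounded on $\overline\Omega$, uniformly in $p$. By uniform continuity we can fix $\lambda>0$ so large that, for every $p$, the fields $Y=\nabla G_p\pm F/\lambda$ do not vanish and satisfy $\operatorname{div}(Y/|Y|)<0$. In terms of $b_p=\lambda G_p$,
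$$\nabla b_p\pm F\ne0,\qquad \operatorname{div}\frac{\nabla b_p\pm F}{|\nabla b_p\pm F|}<0\qquad\text{on }\overline\Omega .\tag{2}$$
Set
$$B=\sup_p\|\nabla b_p\|_{L^\infty(\Omega)},\qquad M=\|f\|_\infty,\qquad k=B+2M+\|F\|_\infty+1 .$$

**Step 1: choice of $u$.** Let
$$K=\{v\in C^{0,1}(\overline\Omega):\ v=0\text{ on }\partial\Omega,\ \ |\nabla v+F|\le k\text{ a.e.}\}.$$
This set contains $0$. Both $\|\nabla v+F\|_{L^1}$ and $\|\nabla v+F\|_{L^\infty}$ are lower semicontinuous under uniform convergence, being suprema of functionals $v\mapsto\int(F\cdot\xi-v\operatorname{div}\xi)$ with $\xi\in C_c^\infty(\Omega;\mathbb R^m)$. By Arzelà–Ascoli, $K$ is compact in $C^0(\overline\Omega)$, and the minimum points of $E$ on $K$ form a nonempty compact set. Among them choose $u$ with $\int_\Omega u$ largest.

**Step 2: boundary estimate.** We claim that
$$|u(x)|\le B|x-p|\qquad(x\in\overline\Omega,\ p\in\partial\Omega).\tag{3}$$
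Put $w=(u-b_p)^+$ and $Y=\nabla b_p+F$. Since $b_p\ge0$ on $\overline\Omega$, the function $w$ vanishes on $\partial\Omega$. Since also $|Y|\le k$, we have $u-w=\min(u,b_p)\in K$. Therefore
$$0\ge E(u)-E(u-w)=\int_\Omega\big(|Y+\nabla w|-|Y|\big)\ge\int_\Omega\frac{Y}{|Y|}\cdot\nabla w=-\int_\Omega w\operatorname{div}\frac{Y}{|Y|}.$$
By (2), $w=0$, that is, $u\le b_p$. This used only that $u$ minimizes $E$ on $K$, so the same argument for $(-u,-F)$ gives $-u\le b_p$. As $b_p(p)=0$ and $|\nabla b_p|\le B$, we obtain (3).

**Step 3: Lipschitz estimate.** Fix $h\in\mathbb R^m$ such that $U=\Omega\cap(\Omega-h)$ is nonempty. On the convex set $U$ define
$$g(x)=\int_0^1h\cdot f(x+sh)\,ds .$$
Then $|g|\le M|h|$, and (1) gives $\nabla g(x)=F(x+h)-F(x)$. In particular $g$ extends to a Lipschitz function on $\overline U$. Put
$$w(x)=\big(u(x+h)-u(x)+g(x)-(B+M)|h|\big)^+\qquad(x\in\overline U).$$
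If $x\in\partial U$, then $x$ and $x+h$ lie in $\overline\Omega$ and one of them lies on $\partial\Omega$. So $w(x)=0$ by (3). Extend $w$ by zero to $\mathbb R^m$ and let $D=\{w>0\}$. Both $D$ and $D+h$ lie in $\Omega$, so the Lipschitz functions
$$u_1=u+w,\qquad u_2=u-w(\cdot-h)$$
vanish on $\partial\Omega$.

Write $X=\nabla u+F$. Then $\nabla w=X(\cdot+h)-X$ a.e. on $D$, and $\nabla w=0$ a.e. elsewhere. Hence, almost everywhere,
$$\nabla u_1+F=\begin{cases}X(\cdot+h)&\text{on }D,\\ X&\text{elsewhere,}\end{cases}\qquad \nabla u_2+F=\begin{cases}X(\cdot-h)&\text{on }D+h,\\ X&\text{elsewhere.}\end{cases}$$
It follows that $u_1,u_2\in K$ and
$$E(u_1)-E(u)=\int_{D+h}|X|-\int_D|X|=E(u)-E(u_2)\le0 .$$
So $u_1=u+w$ also minimizes $E$ on $K$. Since $w\ge0$, the maximality of $\int u$ forces $w=0$. Thus
$$u(x+h)-u(x)\le(B+2M)|h|\qquad\text{whenever }x,\,x+h\in\Omega .$$
As $h$ was arbitrary, $|\nabla u|\le B+2M$. Hence $|\nabla u+F|\le k-1$ a.e.

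**Step 4: removing the constraint.** Let $\psi\in C_c^\infty(\Omega)$. By Step 3, $u+s\psi\in K$ for small $s\in(0,1)$. Convexity gives
$$E(u)\le E(u+s\psi)\le(1-s)E(u)+sE(u+\psi),$$
so $E(u)\le E(u+\psi)$. Since $E$ is continuous on $W^{1,1}(\Omega)$, this holds for all $\psi\in W_0^{1,1}(\Omega)$. ∎

**Remark (not needed for the proof).** For $m\ge3$, the hypotheses of [CHY, Theorem A] do not imply the bounded slope condition. Take $\Omega=\{\Phi<1\}$, where
$$\Phi(x)=x_1^2+\dots+x_{m-1}^2+\big((x_m^2-1)^+\big)^4 .$$
Its boundary is $C^3$. For $p\in\partial\Omega$ choose a unit vector $e_p$ orthogonal to $\nabla\Phi(p)$ and to the $x_m$-axis. For $x\in\Omega$,
$$0>\Phi(x)-\Phi(p)\ge\nabla\Phi(p)\cdot(x-p)+\big(e_p\cdot(x-p)\big)^2 .$$
So $\Omega$ is p-convex with $a=1/\max_{\partial\Omega}|\nabla\Phi|$. But $\partial\Omega$ contains the segment $\{(1,0,\dots,0,t):|t|\le1\}$. Hence no affine function lies above $\varphi=x_m^2$ on $\partial\Omega$ and agrees with it at $(1,0,\dots,0)$, as the bounded slope condition would require.

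## 4. Proof of Theorem B

Put $X=\nabla u+F$ and $Y=\nabla v+F$. We first note that
$$\int_\Omega X^*\cdot\nabla w=-\int_\Omega w\operatorname{div}F^*\qquad\text{for all }w\in W_0^{1,2}(\Omega).\tag{4}$$
For $w\in C_c^\infty(\Omega)$ this holds because $\operatorname{div}(\nabla u)^*=0$ in distributions. Both sides are continuous in $w\in W^{1,2}$, so (4) follows by density.

Comparing each of $u$ and $v$ with their average gives
$$0\ge E_H(u)+E_H(v)-2E_H\Big(\frac{u+v}2\Big)=\int_\Omega\big(|X|+|Y|-|X+Y|\big).$$
So equality holds a.e. in the triangle inequality, and $X,Y$ are linearly dependent a.e. Since $\xi^*\cdot\xi=0$ for every $\xi$, we get $X^*\cdot(X-Y)=0$ a.e.

Now take $w=|u-v|\in W_0^{1,2}(\Omega)$, whose gradient is $\operatorname{sgn}(u-v)(X-Y)$. Then (4) reads
$$\int_\Omega|u-v|\operatorname{div}F^*=0,$$
and hence $u=v$ a.e. ∎

The proof uses only that $\xi\mapsto\xi^*$ is linear and skew-symmetric. It therefore also gives the extension to arbitrary dimension in [CH, Theorem C].

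## 5. Supplement: the comparison principle

Let $S(u)=\{\nabla u+F=0\}$. Put $N(u)=(\nabla u+F)/|\nabla u+F|$ off $S(u)$, and $N(u)=0$ on $S(u)$. The following is [CHY, Theorem C], with the weak inequalities "$u\le v$ on $\partial\Omega$" and "$\operatorname{div}N(u)\ge\operatorname{div}N(v)$" written out.

**Theorem C.** *Let $\Omega$ and $F$ be as in Theorem B. Let $u,v\in W^{1,2}(\Omega)$ satisfy $(u-v)^+\in W_0^{1,1}(\Omega)$ and*
$$\int_\Omega\big(N(u)-N(v)\big)\cdot\nabla\psi\le\int_{S(u)}|\nabla\psi|+\int_{S(v)}|\nabla\psi|$$
*for all nonnegative $\psi\in W_0^{1,1}(\Omega)$. Then $u\le v$ a.e.*

*Proof.* Keep the notation $X,Y$ and take $\psi=(u-v)^+$. Only the set $\{u>v\}$ contributes, and there $\nabla\psi=X-Y$. Where $X$ or $Y$ vanishes, the integrands on the two sides agree. Elsewhere the right side contributes nothing, while the left integrand is
$$(|X|+|Y|)\big(1-N(u)\cdot N(v)\big)\ge0 .$$
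So $X,Y$ are linearly dependent a.e. on $\{u>v\}$, and $X^*\cdot\nabla\psi=0$ a.e. in $\Omega$. If $\psi\in W_0^{1,2}(\Omega)$, which is automatic on a Lipschitz domain, (4) gives $\psi=0$.

For an arbitrary domain, put $w=\min(\psi,1)$ and let $z\in W^{1,2}(\Omega)$ be bounded. We can approximate $w$, in $W^{1,1}$ and a.e., by compactly supported Lipschitz functions with values in $[0,1]$. This shows that $wz\in W_0^{1,1}(\Omega)$. Both $w$ and $wz$ also lie in $W^{1,2}(\Omega)$, so their extensions by zero are compactly supported elements of $W^{1,2}(\mathbb R^{2n})$. Consequently $\int\nabla(w\cdot wz)=0$ and $\int(\nabla(wz))^*\cdot\nabla w=0$, that is,
$$\int_\Omega w^2\nabla z=-2\int_\Omega wz\,\nabla w,\qquad\int_\Omega w\,(\nabla z)^*\cdot\nabla w=0 .$$
By truncation, both identities hold for all $z\in W^{1,2}(\Omega)$. Apply the first to the components of $F^*$ and the second to $u$:
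$$\int_\Omega w^2\operatorname{div}F^*=-2\int_\Omega w\,F^*\cdot\nabla w=-2\int_\Omega w\,X^*\cdot\nabla w=0 .$$
Hence $w=0$ a.e. ∎
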